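\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Polarized complexifications and rational curves]{Polarized complexifications of K\"ahler manifolds and free rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
	The complexification of a K\"ahler manifold $M$ on which brane quantization meets the K\"ahler polarization is a twisted cotangent bundle $X$. For $M$ projective, we prove that $X$ has the Hartogs extension property if and only if every rational curve in $M$ is free.\par
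	In particular, if $X$ is Stein, then the tangent bundle of $M$ is nef on every rational curve. This is the genus zero part, in all dimensions, of the conjecture of Greb-Wong and H\"oring-Peternell that Steinness of $X$ forces the tangent bundle to be nef. It excludes all birational Mori contractions, and it gives full nefness for toric and spherical manifolds, Fano complete intersections and rationally connected threefolds.
\end{abstract}

\maketitle

\section{Introduction}
Let $(M, \omega)$ be a compact K\"ahler manifold with a prequantum line bundle $L$. Chan-Leung-Li \cite{ChaLeuLi2023} found a sheaf of \emph{quantizable functions} whose star product can be evaluated at $\hbar = \tfrac{\sqrt{-1}}{k}$ and which acts on holomorphic sections of $L^{\otimes k}$. Yau \cite{Yau2024} extended it to a sheaf-enriched category of vector bundles, with a view to the category of coisotropic A-branes in Gukov-Witten's approach to quantization \cite{GukWit2009}.\par
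That approach needs more than sheaves. It starts from a complexification of $M$ with a large supply of \emph{global} holomorphic functions, since these are the observables to be quantized. The model case is an affine variety, and the analytic version of the requirement is that the complexification be Stein. Gaiotto-Witten \cite{GaiWit2021} compare brane quantization with geometric quantization when the polarization of $M$ continues to a holomorphic polarization of the complexification with leaves $\mathbb{C}^n$. For a K\"ahler polarization, the complexification is then a \emph{twisted cotangent bundle} $X \to M$ (Proposition \ref{Proposition 2.2}). The one defined by $\omega$ is denoted by $X_\omega$, and classical limits of quantizable functions are holomorphic functions on it. We are thus led to ask which $M$ have a Stein twisted cotangent bundle.\par
The same question was raised in complex geometry by Greb-Wong \cite{GreWon2020}, who call $X_\omega$ the \emph{canonical extension} of $M$. H\"oring-Peternell \cite{HorPet2024} stated it as a conjecture:
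\begin{equation}
	\label{Equation 1.1}
	X_\omega \text{ is Stein} \quad \Longleftrightarrow \quad \text{the tangent bundle } T \text{ of } M \text{ is nef}.
\end{equation}
Assuming that $X_\omega$ is Stein, they proved that $T$ is pseudoeffective, that $M$ has no birational Mori contraction if $\dim M \leq 3$, and that $M$ has no small Mori contraction if $\dim M = 4$. They studied Fano threefolds under the stronger assumption that $X_\omega$ is affine in \cite{HorPet2022}, and M\"uller \cite{Mul2022} studied the implication from right to left. The conjecture for projective surfaces was completed only recently, by Denisi-H\"oring \cite{DenHor2026}.\par
A \emph{rational curve} is a non-constant holomorphic map $f: \mathbb{P}^1 \to M$, and it is \emph{free} if $f^*T$ is nef. Our first main result determines exactly when $X$ has the Hartogs extension property (Definition \ref{Definition 2.4}), which every Stein manifold has.

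\begin{theorem}
	\label{Theorem 1.1}
	Let $M$ be a projective manifold and $X$ be a twisted cotangent bundle over $M$ containing no rational curve, for instance $X = X_\omega$ for a K\"ahler form $\omega$. Then the following conditions are equivalent:
	\begin{enumerate}
		\item $X$ has the Hartogs extension property;
		\item every holomorphic map from a punctured ball in $\mathbb{C}^2$ to $X$ extends over the puncture;
		\item every rational curve in $M$ is free.
	\end{enumerate}
\end{theorem}

Our second main result applies this to the conjecture (\ref{Equation 1.1}). It holds for every twisting class, K\"ahler or not.

\begin{theorem}
	\label{Theorem 1.2}
	Let $M$ be a projective manifold. Suppose that some twisted cotangent bundle over $M$ is Stein, or merely has a plurisubharmonic exhaustion function. Then every rational curve in $M$ is free. Moreover,
	\begin{enumerate}
		\item $M$ has no birational Mori contraction;
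		\item $T$ is nef if $M$ has an algebraic $\mathbb{C}^*$-action with finitely many fixed points (for instance, if $M$ is toric or spherical), or if $\mathbb{P}(T)$ is log Fano;
		\item $M$ is rational homogeneous if it is a Fano complete intersection in a projective space, or if it is rationally connected of dimension at most $3$.
	\end{enumerate}
	For the manifolds in (3), the equivalence (\ref{Equation 1.1}) holds.
\end{theorem}

We do not prove (\ref{Equation 1.1}) in full, as our method says nothing about curves of positive genus. For rationally connected manifolds, Theorem \ref{Theorem 1.2} reduces (\ref{Equation 1.1}) to Pandharipande's question \cite{Pan2013} of whether such a manifold is homogeneous when all its rational curves are free.\par
The main point is the implication (2) $\Rightarrow$ (3) in Theorem \ref{Theorem 1.1}. It cannot be proved by restricting $X$ to the curve. For example, the restriction of $X_\omega$ to a $(-1)$-curve in a surface is the affine threefold used in \cite{HorPet2024} to disprove a conjecture of Goodman. One has to leave the curve, although it may be rigid and no contraction is given. We deform a disc in a non-free curve, together with a holomorphic covector field along it, from $T^\vee$ into $X$, while the disc swells to the whole curve. We do not compute the obstructions to this deformation. Instead, we show that if it were obstructed, then the boundary values of the discs would span an isotropic subspace of more than half the dimension of a symplectic vector space.\par
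The symplectic geometry of holomorphic discs in $X_\omega$ goes back to Semmes and Donaldson (see \cite{Don2002}). Our isotropy argument is modelled on those for limits of twisted conormal varieties in \cite{Gin1986, BriMaiMer1994}, and the finiteness it needs comes from Mori's bend-and-break. Theorem \ref{Theorem 1.1} may be compared with Ivashkovich's theorem \cite{Iva1987} that a holomorphically convex K\"ahler manifold has the Hartogs extension property if and only if it contains no rational curve. In our case the responsible rational curves lie at infinity.\par
In what follows, $M$ is a connected complex projective manifold of dimension $n$, and we use these conventions:
\begin{itemize}
	\item $T$ and $T^\vee$ are the holomorphic tangent and cotangent bundles of $M$, and $\mathbb{P}(T)$ is the bundle of one-dimensional quotients of $T$.
	\item $\Delta_r = \{ w \in \mathbb{C} : |w| < r \}$ and $\Delta = \Delta_1$.
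	\item For $p, x \in \mathbb{C}^n$, we put $p \cdot x = \sum_j p_j x^j$.
	\item A projective manifold $Y$ is \emph{log Fano} if $-(K_Y + B)$ is ample for some klt pair $(Y, B)$.
\end{itemize}

\section{Twisted cotangent bundles as polarized complexifications}
Subsection \ref{Subsection 2.1} introduces twisted cotangent bundles and Subsection \ref{Subsection 2.2} the one attached to a K\"ahler form. This material is standard. In Subsection \ref{Subsection 2.3}, we prove the easier half of Theorem \ref{Theorem 1.1}.

\subsection{Twisted cotangent bundles}
\label{Subsection 2.1}
\quad\par
Let $\{U_i\}$ be an open cover of $M$ and $(\alpha_{ij})$ be a \v{C}ech $1$-cocycle of closed holomorphic $1$-forms.

\begin{definition}
	Let $W$ be the vector bundle obtained from the bundles $T^\vee \vert_{U_i} \oplus \mathcal{O}_{U_i}$, whose elements are written as $(p^{(i)}, \lambda)$, by the gluing
	\begin{equation*}
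		p^{(i)} = p^{(j)} + \lambda \alpha_{ij}.
	\end{equation*}
	The \emph{twisted cotangent bundle} defined by $(\alpha_{ij})$ is the hypersurface $X = \{\lambda = 1\}$ of $W$. We write $\pi: X \to M$ for its projection and $\Omega$ for its holomorphic symplectic form, locally $d(p \cdot dx)$.
\end{definition}

There is an exact sequence
\begin{equation}
	\label{Equation 2.1}
	0 \longrightarrow T^\vee \longrightarrow W \overset{\lambda}{\longrightarrow} \mathcal{O}_M \longrightarrow 0,
\end{equation}
and division by $\lambda$ maps $W \setminus T^\vee$ onto $X$.

\begin{proposition}
	\label{Proposition 2.2}
	Let $Y$ be a holomorphic symplectic manifold and $Y \to M$ be a surjective holomorphic submersion whose fibres are Lagrangian, connected and simply connected. Suppose that the Hamiltonian vector fields of local holomorphic functions on $M$ are complete on each fibre. Then $Y$ is a twisted cotangent bundle over $M$.
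\end{proposition}
\begin{proof}
	These vector fields commute, so they define a transitive action of $T_x^\vee$ on the fibre $Y_x$ with discrete stabilizers. The action is free because $Y_x$ is simply connected. A local section of $Y$ becomes Lagrangian after translation by a suitable $1$-form, by the Poincar\'e lemma. A Lagrangian section over $U_i$ identifies $Y \vert_{U_i}$ symplectically with $T^\vee \vert_{U_i}$, and two Lagrangian sections differ by a closed $1$-form.
\end{proof}

\subsection{The complexification defined by a K\"ahler form}
\label{Subsection 2.2}
\quad\par
Write $\omega = \sqrt{-1} \partial \overline{\partial} \psi_i$ on $U_i$. Then $X_\omega$ is defined by $\alpha_{ij} = \partial(\psi_i - \psi_j)$. The equations $p^{(i)} = \partial \psi_i$ define a smooth section $M \to X_\omega$, which pulls $\Omega$ back to $\sqrt{-1} \omega$. A holomorphic function on $\pi^{-1}(U_i)$ that is polynomial along the fibres restricts on this section to a polynomial in the $\partial \psi_i / \partial x^j$ with holomorphic coefficients. This is how classical limits of quantizable functions arise from $X_\omega$.

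\begin{lemma}[see also \cite{GreWon2020}]
	\label{Lemma 2.3}
	Every holomorphic map from a compact connected Riemann surface to $X_\omega$ is constant.
\end{lemma}
\begin{proof}
	The $1$-form $p^{(i)} \cdot dx - \pi^* \partial \psi_i$ is globally defined and has differential $\Omega - \sqrt{-1} \pi^*\omega$. As $\Omega$ vanishes on complex curves, $\pi^*\omega$ has integral zero over the Riemann surface. The image therefore lies in a fibre $\mathbb{C}^n$ of $\pi$.
\end{proof}

\subsection{Extension of holomorphic maps}
\label{Subsection 2.3}
\quad\par
For $0 < \varepsilon < 1$, let $H_\varepsilon = (\Delta \times \Delta_\varepsilon) \cup ((\Delta \setminus \overline{\Delta}_{1 - \varepsilon}) \times \Delta)$ be the Hartogs figure.

\begin{definition}
	\label{Definition 2.4}
	A complex manifold $X$ has the \emph{Hartogs extension property} if, for every $\varepsilon$, every holomorphic map $H_\varepsilon \to X$ extends to a holomorphic map $\Delta^2 \to X$.
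\end{definition}

Note that a rational curve $f$ is free if and only if $H^0(\mathbb{P}^1, f^*T^\vee \otimes \mathcal{O}(-1)) = 0$.

\begin{proposition}
	\label{Proposition 2.5}
	If every rational curve in $M$ is free and the twisted cotangent bundle $X$ contains no rational curve, then $X$ has the Hartogs extension property.
\end{proposition}
\begin{proof}
	Let $g: H_\varepsilon \to X$ be holomorphic. By Levi's extension theorem for meromorphic functions, $\pi \circ g$ extends to a meromorphic map from $\Delta^2$ to $M$, which is holomorphic outside a discrete set $I$. Let $\nu: S \to \Delta^2$ be a locally finite composition of point blow-ups over $I$ on which this map becomes a holomorphic map $F: S \to M$.\par
	The sheaf $(\nu_* F^*W)^{\vee\vee}$ is reflexive on a smooth surface. It is thus locally free, and trivial as the surface is a bidisc. By Hartogs' theorem, its section $g$ extends from $H_\varepsilon$ to $\Delta^2$. The quotient of this sheaf by $\nu_* F^*W$ has finite length at each point of $I$. Hence $g$ is a meromorphic section of $F^*W$ on $S$, with poles only on exceptional curves, and $\lambda(g) = 1$.\par
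	Let $P$ be the polar divisor of $g$ over a point of $I$, and suppose $P \neq 0$. Then $P^2 < 0$, so $P \cdot C < 0$ for some component $C \cong \mathbb{P}^1$ of $P$. Now $g$ is a holomorphic section of $F^*W \otimes \mathcal{O}(P)$ near $C$ which does not vanish identically on $C$. Its image under $\lambda$ is the canonical section of $\mathcal{O}(P)$, which vanishes on $C$. By (\ref{Equation 2.1}), we get a non-zero section of $(F^*T^\vee \otimes \mathcal{O}(P)) \vert_C$. This is impossible, because $F \vert_C$ is either free or constant.\par
	Thus $g$ is a holomorphic map $S \to X$. It is constant on every exceptional curve, so it descends to $\Delta^2$.
\end{proof}

\section{Holomorphic discs near a non-free rational curve}
\label{Section 3}
In this section and in Subsections \ref{Subsection 4.1}--\ref{Subsection 4.3}, $X$ is an arbitrary twisted cotangent bundle and $M$ is assumed to contain a non-free rational curve. We choose a suitable such curve in Subsection \ref{Subsection 3.1}, construct a finite dimensional family of discs in $W$ near it in Subsection \ref{Subsection 3.2}, and prove a symplectic identity for this family in Subsection \ref{Subsection 3.3}.

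\subsection{A non-free curve of minimal degree}
\label{Subsection 3.1}
\quad\par
Fix an ample line bundle on $M$, and let $f_0: \mathbb{P}^1 \to M$ be a non-free rational curve of minimal degree. A finite cover of a free curve is free, so $f_0$ is birational onto its image. We choose the coordinate $w$ on $\mathbb{P}^1$ so that $f_0$ is an immersion at $\infty$.

\begin{lemma}
	\label{Lemma 3.1}
	Let $f$ be a non-free rational curve which is sufficiently close to $f_0$ and satisfies $f(0) = f_0(0)$ and $f(\infty) = f_0(\infty)$. Then $f(w) = f_0(tw)$ for some $t \in \mathbb{C}^*$.
\end{lemma}
\begin{proof}
	By semicontinuity, the non-free maps with these two values form a Zariski closed subset of $\operatorname{Mor}(\mathbb{P}^1, M)$. Let $Z$ be an irreducible component of it through $f_0$. Suppose that all maps in $Z$ have the same image. Then they are of the form $f_0 \circ \varphi$ with $\varphi \in \operatorname{Aut}(\mathbb{P}^1)$. The points $\varphi(0)$ and $\varphi(\infty)$ lie in finite sets, so they are $0$ and $\infty$ by connectedness of $Z$. This is the assertion.\par
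	Otherwise, there is a curve in $Z$ whose members sweep out a surface. Complete this family to a smooth projective surface $S$, fibred over a smooth projective curve, with a morphism $F: S \to M$. The sections $w = 0$ and $w = \infty$ are contracted by $F$. By Mori's bend-and-break (Lemma 1.9 in \cite{KolMor1998} and its proof), there is a fibre $S_0$ such that the cycle $F_* S_0$ is reducible or non-reduced. Its components are rational curves of smaller degree than $f_0$, so they are free, and $F^*T$ is nef on $S_0$. Then $F^*T$ is nef on a very general fibre (Proposition 1.4.14 in \cite{Laz2004}, applied to the tautological bundle on $\mathbb{P}(F^*T)$). This contradicts the definition of $Z$.
\end{proof}

We now fix coordinates. Let $U$ be a chart centred at $f_0(\infty)$ and contained in one of the $U_i$. It gives coordinates $(x, p, \lambda) \in U \times \mathbb{C}^n \times \mathbb{C}$ on $W \vert_U$. After rescaling $w$ and then changing $x$ linearly, we may assume that
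\begin{equation}
	\label{Equation 3.1}
	f_0(\mathbb{P}^1 \setminus \Delta_{1/2}) \subset U \quad \text{and} \quad x^1(f_0(w)) = w^{-1} + O(w^{-2}) \quad \text{as } w \to \infty.
\end{equation}
In the same way, we fix coordinates $(x', p', \lambda)$ on $W$ over a chart around $f_0(0)$.\par
Write $f_0^*T^\vee = \bigoplus_j \mathcal{O}(a_j)$ and $a = \max_j a_j$. Then $a \geq 1$, as $f_0$ is not free. Let $q_0$ be a section of a summand $\mathcal{O}(a)$ vanishing to order $a$ at $\infty$. Then
\begin{equation}
	\label{Equation 3.2}
	q_0(0) \neq 0 \quad \text{and} \quad H^0(\mathbb{P}^1, f_0^*T^\vee \otimes \mathcal{O}(-a-1)) = 0.
\end{equation}

\subsection{Discs with finitely many positive Fourier modes}
\label{Subsection 3.2}
\quad\par
By a \emph{disc} we mean a map defined on $\overline{\Delta}$ which is holomorphic on $\Delta$ and H\"older continuous of exponent $\tfrac{1}{2}$. Let $f$ be a disc in $M$ close to $f_0 \vert_{\overline{\Delta}}$. By a \emph{lift} of $f$ we mean a disc $s$ in $W$ which projects to $f$ and on which $\lambda$ is constant. On the unit circle, $s$ takes values in $W \vert_U$ and has Fourier expansions
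\begin{equation*}
	x = \sum_{k \in \mathbb{Z}} x_k w^k \quad \text{and} \quad p = \sum_{k \in \mathbb{Z}} p_k w^k, \qquad x_k, p_k \in \mathbb{C}^n.
\end{equation*}
From now on, a subscript on $x$ or $p$ always denotes a Fourier mode. Fix an integer $m \geq a$ such that $f_0^*T \otimes \mathcal{O}(m)$ and $f_0^*T^\vee \otimes \mathcal{O}(m)$ have vanishing $H^1$, and put
\begin{equation*}
	N = n(2m + 1).
\end{equation*}

\begin{definition}
	Let $\mathcal{B}$ be the set of discs $f$ in a small neighbourhood of $f_0 \vert_{\overline{\Delta}}$ such that $x_k = 0$ for all $k > m$. Let $\mathcal{V}$ be the set of lifts of elements of $\mathcal{B}$ such that $p_k = 0$ for all $k > m$.
\end{definition}

For an element of $\mathcal{V}$, the two series converge for $1 < |w| < \infty$. They continue $x$ and $p$ holomorphically across the unit circle, as $\mathbb{C}^n$-valued functions with poles of order at most $m$ at $\infty$.

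\begin{lemma}
	\label{Lemma 3.3}
	If the neighbourhood is small enough, then
	\begin{enumerate}
		\item $\mathcal{B}$ is a complex manifold, $\mathcal{V} \to \mathcal{B}$ is a holomorphic vector bundle, and the linear function $\lambda$ is non-zero on each of its fibres;
		\item the total space $\mathcal{V}$ has dimension $N + n + 1$;
		\item $\mathcal{B}_1 := \{ f \in \mathcal{B} : x_{-1}^1 = 1 \}$ is a smooth hypersurface of $\mathcal{B}$ containing $f_0$.
	\end{enumerate}
\end{lemma}
\begin{proof}
	Let $\mathcal{A}$ be the Banach algebra of discs in $\mathbb{C}$. The graph of $f_0$ over a disc slightly larger than $\Delta$ has a neighbourhood in $\mathbb{C} \times M$ which is biholomorphic, over the first factor, to a polydisc (see \cite{For2007}). Over this polydisc, $T^\vee$ is trivial and (\ref{Equation 2.1}) splits. So discs $f$ near $f_0$ are parametrized by a ball in $\mathcal{A}^n$, and their lifts by $\mathcal{A}^n \oplus \mathbb{C}$, the last coordinate being $\lambda$. Projection onto the modes $k > m$ is bounded on H\"older functions on the circle. Hence
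	\begin{equation*}
		R(f) = \sum_{k > m} x_k w^k \quad \text{and} \quad R_f(s) = \sum_{k > m} p_k w^k
	\end{equation*}
	are holomorphic maps to $w^{m+1} \mathcal{A}^n$, and $R_f$ is linear in $s$.\par
	The kernel of the differential of $R$ at $f_0$ consists of the sections of $f_0^*T$ over $\overline{\Delta}$ which continue to $\mathbb{P}^1$ with a pole of order at most $m$ at $\infty$. It is thus $H^0(f_0^*T \otimes \mathcal{O}(m))$. To see that the differential is surjective, regard $h \in w^{m+1} \mathcal{A}^n$ as a section of $f_0^*T$ on the annulus $\tfrac{1}{2} < |w| < 1$. Since $H^1(f_0^*T \otimes \mathcal{O}(m)) = 0$, we have $h = h_0 - h_\infty$, where $h_0$ is holomorphic on $\Delta$ and $h_\infty$ is holomorphic for $|w| > \tfrac{1}{2}$ with a pole of order at most $m$ at $\infty$. Then $h_0 = h + h_\infty$ is H\"older up to the circle and is mapped to $h$. By the implicit function theorem and Riemann-Roch, $\mathcal{B}$ is a manifold of dimension $n(m + 1) + \deg f_0^*T$.\par
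	The same argument for $f_0^*T^\vee$ shows that the restriction of $R_{f_0}$ to $\{\lambda = 0\}$ is surjective, with kernel of dimension $n(m + 1) - \deg f_0^*T$. This persists for $f$ near $f_0$. So the kernels of the $R_f$ form a holomorphic vector bundle of rank $n(m + 1) - \deg f_0^*T + 1$, and no fibre lies in $\{\lambda = 0\}$. As $2n(m + 1) = N + n$, we obtain (1) and (2).\par
	Finally, for $t$ near $1$, the disc $f_0(tw)$ lies in $\mathcal{B}$ and has $x_{-1}^1 = t^{-1}$ by (\ref{Equation 3.1}). This gives (3).
\end{proof}

\subsection{The symplectic identity}
\label{Subsection 3.3}
\quad\par
We regard the coordinates $x'$ and $p'$ of the centre $s(0)$ as holomorphic functions on $\mathcal{V}$.

\begin{lemma}
	\label{Lemma 3.4}
	There are a holomorphic $1$-form $\vartheta$ and a holomorphic function $c$ on $\mathcal{B}$ such that, on $\mathcal{V}$,
	\begin{equation*}
		\sum_{|k| \leq m} p_{-k} \cdot dx_k - p' \cdot dx' = \lambda \vartheta \quad \text{and} \quad \sum_{|k| \leq m} k\, p_{-k} \cdot x_k = \lambda c.
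	\end{equation*}
\end{lemma}
\begin{proof}
	The two left hand sides are holomorphic bundle maps from $\mathcal{V}$ to the cotangent bundle of $\mathcal{B}$ and to the trivial line bundle respectively. By Lemma \ref{Lemma 3.3} (1), it suffices to show that they vanish on a lift $s$ with $\lambda = 0$. Such a lift is a section of $f^*T^\vee$.\par
	Let $v$ be a H\"older section of $f^*T$ over $\overline{\Delta}$, holomorphic on $\Delta$, whose Fourier modes $v_k$ in the chart $U$ vanish for $k > m$. The function $\langle s, v \rangle$ is holomorphic on $\Delta$, so its value at $0$ is its mean over the circle:
	\begin{equation*}
		\langle s(0), v(0) \rangle = \sum_{k \in \mathbb{Z}} p_{-k} \cdot v_k = \sum_{|k| \leq m} p_{-k} \cdot v_k.
	\end{equation*}
	Taking $v \in T_f \mathcal{B}$ gives the first claim. Taking $v = w \tfrac{df}{dw}$, for which $v(0) = 0$ and $v_k = k x_k$, gives the second.
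\end{proof}

\section{Degeneration of the discs}
We now enlarge the discs to radius $|\sigma|^{-1}$ and let $\sigma$ tend to $0$. Subsection \ref{Subsection 4.1} describes the limits, and Subsection \ref{Subsection 4.2} contains the key step, which shows that some of them have boundary in $X$. We deduce the existence of a map that does not extend in Subsection \ref{Subsection 4.3}, and Theorem \ref{Theorem 1.1} in Subsection \ref{Subsection 4.4}.

\subsection{The rescaled family}
\label{Subsection 4.1}
\quad\par
Let $\mathcal{V}_1$ be the restriction of $\mathcal{V}$ to $\mathcal{B}_1$. On $\mathcal{V}_1 \times \mathbb{C}^*$, with $\sigma$ the coordinate on $\mathbb{C}^*$, define
\begin{equation}
	\label{Equation 4.1}
	b_k = \sigma^{-k} x_k, \quad \xi_k = \sigma^{-k-a} p_k \quad (|k| \leq m), \qquad \mu = \sigma^{-a} \lambda.
\end{equation}
Thus $b = (b_k) \in \mathbb{C}^N$ and $\xi = (\xi_k) \in \mathbb{C}^N$ are Fourier modes of $x$ and of $\sigma^{-a} p$ in the variable $z = \sigma w$. Let
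\begin{equation*}
	\mathcal{G} \subset \mathcal{V}_1 \times \mathbb{C} \times \mathbb{C}^N \times \mathbb{C}^N \times \mathbb{C}
\end{equation*}
be the closure of the graph of $(b, \xi, \mu)$. These functions are meromorphic on $\mathcal{V}_1 \times \mathbb{C}$. Hence $\mathcal{G}$ is an analytic set, of pure dimension $N + n + 1$ by Lemma \ref{Lemma 3.3}, in which $\{\sigma \neq 0\}$ is dense. By the definition of $\mathcal{B}_1$,
\begin{equation}
	\label{Equation 4.2}
	b_{-1}^1 = \sigma \quad \text{on } \mathcal{G}.
\end{equation}
The section $q_0$ is an element of $\mathcal{V}_1$ with $\lambda = 0$, with $x_k = 0$ for $k \geq 0$, and with $p_k = 0$ for $k > -a$. As $\sigma \to 0$, the point of $\mathcal{G}$ over $(q_0, \sigma)$ therefore tends to a point $o \in \mathcal{G}$ at which
\begin{equation*}
	\sigma = 0, \quad b = 0, \quad \mu = 0, \quad \xi_{-a} = p_{-a} \neq 0, \quad p' \neq 0.
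\end{equation*}
On the neighbourhood $\{\xi \neq 0\}$ of $o$, consider the holomorphic map
\begin{equation*}
	\Psi = (x', p', b, [\xi : \mu]) \quad \text{with values in } \mathbb{C}^{2n} \times \mathbb{C}^N \times \mathbb{P}^N.
\end{equation*}

\begin{lemma}
	\label{Lemma 4.1}
	The point $o$ is isolated in its fibre of $\Psi$.
\end{lemma}
\begin{proof}
	Consider a point of this fibre close to $o$, and let $s \in \mathcal{V}_1$ be its underlying lift of a disc $f$. As $b = 0$, (\ref{Equation 4.2}) gives $\sigma = 0$. Then (\ref{Equation 4.1}) shows that $x_k = 0$ for $k \geq 0$, that $p_k = 0$ for $k > -a$, and that $\lambda = 0$. So $f$ continues to a rational curve close to $f_0$ with $f(\infty) = f_0(\infty)$, and $s$ continues to a section of $f^*T^\vee$ vanishing to order at least $a$ at $\infty$. Also $s(0) = q_0(0)$, because $x'$ and $p'$ are components of $\Psi$.\par
	In particular $f(0) = f_0(0)$ and $s \neq 0$, so $f$ is not free. By Lemma \ref{Lemma 3.1} and the condition $x_{-1}^1 = 1$, we get $f = f_0$. Now $s - q_0$ has at least $a + 1$ zeros, whence $s = q_0$ by (\ref{Equation 3.2}). Finally, $\xi_{-a} = p_{-a}$ takes the same non-zero value as at $o$. Hence $[\xi : \mu]$ determines $(\xi, \mu)$, and the point is $o$.
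\end{proof}

By Lemma \ref{Lemma 4.1}, there is an open neighbourhood of $o$ in $\mathcal{G}$ on which $\Psi$ has discrete fibres and on which $\xi$ and $p'$ do not vanish. We may take it as small as we like. Let $\widetilde{\mathcal{G}}$ be its normalization and $E$ be an irreducible component of the non-empty hypersurface $\{\sigma = 0\}$ of $\widetilde{\mathcal{G}}$. A normal space is smooth in codimension one, and a holomorphic map with discrete fibres is an immersion on a dense open set. So the points $y \in E$ with the following properties form a dense open subset $E^\circ$ of $E$:
\begin{itemize}
	\item $\widetilde{\mathcal{G}}$ and $E$ are smooth at $y$;
	\item near $y$, $\sigma$ is a unit times $u^e$, where $u$ is a local equation of $E$ and $e \geq 1$;
	\item $\Psi \vert_E$ is an immersion at $y$.
\end{itemize}

\subsection{The isotropy argument}
\label{Subsection 4.2}
\quad\par
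At the point $o$ we have $\mu = 0$, which reflects the fact that $q_0$ lies in $T^\vee$. We show that this cannot hold along all of $E$.

\begin{proposition}
	\label{Proposition 4.2}
	The function $\mu$ does not vanish identically on $E$.
\end{proposition}
\begin{proof}
	Suppose that it does, and work near a point $y \in E^\circ$. Then $\mu$ is divisible by $u$. Let $\mathcal{T}$ be the logarithmic tangent bundle of $(\widetilde{\mathcal{G}}, E)$. In coordinates $(u, t_1, ..., t_{N+n})$ it has the frame $u \partial_u, \partial_{t_1}, ..., \partial_{t_{N+n}}$. By a \emph{logarithmic form} we mean a holomorphic section of $\bigwedge^* \mathcal{T}^\vee$. The form $d\sigma / \sigma$ is logarithmic. If $\beta$ is logarithmic and $j \geq 0$, then $d(u^j \beta)$ is $u^j$ times a logarithmic form.\par
	By (\ref{Equation 4.1}) and Lemma \ref{Lemma 3.4},
	\begin{equation}
		\label{Equation 4.3}
		\sigma^a \sum_{|k| \leq m} \xi_{-k} \cdot db_k = \sum_{|k| \leq m} p_{-k} \cdot \left( dx_k - k x_k \frac{d\sigma}{\sigma} \right) = p' \cdot dx' + \sigma^a \mu \left( \vartheta - c \frac{d\sigma}{\sigma} \right).
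	\end{equation}
	Define holomorphic bundle maps
	\begin{equation*}
		A_0 = (dx', dp'): \mathcal{T} \to \mathbb{C}^{2n} \quad \text{and} \quad A_1 = \left( db, \ d\xi + a \xi \frac{d\sigma}{\sigma} \right): \mathcal{T} \to \mathbb{C}^{2N}.
	\end{equation*}
	Equip $\mathbb{C}^{2n}$ with the symplectic form $\Omega_0 = d(p' \cdot dx')$ and $\mathbb{C}^{2N}$ with the symplectic form $\Omega_1 = d(\sum_k \xi_{-k} \cdot db_k)$. The last term of (\ref{Equation 4.3}) is $u^{ae + 1}$ times a logarithmic form. Differentiating (\ref{Equation 4.3}), we therefore obtain a logarithmic $2$-form $\gamma$ such that
	\begin{equation}
		\label{Equation 4.4}
		A_0^* \Omega_0 = \sigma^a \left( A_1^* \Omega_1 - u \gamma \right).
	\end{equation}
	We first claim that $(A_0, A_1)$ is injective on the fibre $\mathcal{T}_y$. Let $\tau$ be in the kernel and let $\overline{\tau}$ be its image in $T_y E$. Then $dx'$, $dp'$ and $db$ vanish on $\overline{\tau}$, and $d\xi(\overline{\tau})$ is proportional to $\xi(y)$. Also $d\mu(\overline{\tau}) = 0 = \mu(y)$, as $\mu$ vanishes on $E$. So $d\Psi(\overline{\tau}) = 0$, and $\overline{\tau} = 0$ because $y \in E^\circ$. Thus $\tau$ is a multiple of $u \partial_u$. At $y$ we have $A_1(u \partial_u) = (0, ae\, \xi(y)) \neq 0$, so $\tau = 0$. This proves the claim.\par
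	By (\ref{Equation 4.4}), the subspace $A_0(\mathcal{T}_y)$ of $\mathbb{C}^{2n}$ is isotropic. We can therefore choose a Lagrangian subspace $\Lambda \subset \mathbb{C}^{2n}$ with
	\begin{equation}
		\label{Equation 4.5}
		\Lambda \cap A_0(\mathcal{T}_y) = 0.
	\end{equation}
	Take points $y_j \notin E$ tending to $y$. Since $\mathcal{T}$ has rank $N + n + 1$ and $\Lambda$ has codimension $n$, there is a subspace $S_j \subset \mathcal{T}_{y_j}$ of dimension $N + 1$ with $A_0(S_j) \subset \Lambda$. The left hand side of (\ref{Equation 4.4}) vanishes on $S_j$, and $\sigma(y_j) \neq 0$. Hence
	\begin{equation*}
		A_1^* \Omega_1 = u(y_j) \gamma \quad \text{on } S_j.
	\end{equation*}
	After passing to a subsequence, the $S_j$ converge to a subspace $S \subset \mathcal{T}_y$ of dimension $N + 1$. As $u(y_j) \to 0$, the subspace $A_1(S)$ of $\mathbb{C}^{2N}$ is isotropic. Moreover $A_0(S) \subset \Lambda$, so $A_0(S) = 0$ by (\ref{Equation 4.5}). By the claim, $A_1$ is then injective on $S$. We have found an isotropic subspace of dimension $N + 1$ in $\mathbb{C}^{2N}$, which is absurd.
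\end{proof}

\subsection{A holomorphic map which does not extend}
\label{Subsection 4.3}
\quad\par
It remains to assemble the discs along an arc in $\widetilde{\mathcal{G}}$ into a single map.

\begin{proposition}
	\label{Proposition 4.3}
	If $M$ contains a non-free rational curve, then for every twisted cotangent bundle $X$ over $M$ there are $\varepsilon > 0$ and a holomorphic map
	\begin{equation*}
		G: (\Delta \times \Delta_\varepsilon) \setminus \{(0, 0)\} \to X
	\end{equation*}
	such that $G(0, t)$ leaves every compact subset of $X$ as $t \to 0$.
\end{proposition}
\begin{proof}
	By Proposition \ref{Proposition 4.2}, there is $y \in E^\circ$ with $\mu(y) \neq 0$. Take a small holomorphic arc $\Delta_\varepsilon \to \widetilde{\mathcal{G}}$ transversal to $E$ at $y$, with parameter $t$. Along it, $\mu$ does not vanish and $\sigma$ vanishes only at $t = 0$. Let $s_t \in \mathcal{V}_1$ be the underlying lift. Below, $\sigma, \lambda, \mu, x_k, p_k, b_k, \xi_k$ are holomorphic functions of $t$.\par
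	For $t \neq 0$ we have $\lambda = \sigma^a \mu \neq 0$, and we set
	\begin{equation*}
		G(z, t) = \lambda^{-1} s_t(z / \sigma) \in X \quad \text{for } |z| \leq |\sigma|.
	\end{equation*}
	For any $t \in \Delta_\varepsilon$ and $|\sigma| < |z| < 1$, we let $G(z, t)$ be the point of $X \vert_U$ with coordinates
	\begin{align}
		\label{Equation 4.6}
		x & = \sum_{k \leq 0} x_k \left( \frac{\sigma}{z} \right)^{-k} + \sum_{k=1}^m b_k z^k,\\
		\label{Equation 4.7}
		p & = \frac{1}{\mu} \left( z^{-a} \sum_{k \leq -a} p_k \left( \frac{\sigma}{z} \right)^{-k-a} + \sum_{k = 1 - a}^m \xi_k z^k \right).
	\end{align}
	The infinite sums are power series in $\sigma / z$ converging for $|\sigma / z| < 1$. So both expressions are holomorphic in $(z, t)$, including at $t = 0$. If the neighbourhood of $o$ is small enough, the first sum in (\ref{Equation 4.6}) is uniformly close to the compact subset $f_0(\mathbb{P}^1 \setminus \Delta)$ of $U$ and the second is uniformly small. Hence $x \in U$, as required.\par
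	For $t \neq 0$, (\ref{Equation 4.1}) shows that (\ref{Equation 4.6}) and (\ref{Equation 4.7}) are the Laurent expansions of $\lambda^{-1} s_t(w)$ at $w = z / \sigma$. The two definitions of $G$ therefore fit together continuously, hence holomorphically, along $|z| = |\sigma|$. They cover all points other than $(0, 0)$.\par
	Finally, $G(0, t)$ has coordinates $(x', p' / \lambda)$. As $t \to 0$, we have $x' \to x'(y)$, $p' \to p'(y) \neq 0$ and $\lambda \to 0$.
\end{proof}

\subsection{Proof of Theorem \ref{Theorem 1.1}}
\label{Subsection 4.4}
\quad\par
By Lemma \ref{Lemma 2.3}, $X_\omega$ contains no rational curve, so the theorem applies to it.

\begin{proof}[Proof of Theorem \ref{Theorem 1.1}]
	A punctured ball contains a Hartogs figure whose bidisc lies in the ball and contains the puncture. With the identity theorem, this gives (1) $\Rightarrow$ (2). If (3) fails, then the map of Proposition \ref{Proposition 4.3} has no continuous extension to the origin, so (2) fails. The implication (3) $\Rightarrow$ (1) is Proposition \ref{Proposition 2.5}.
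\end{proof}

\begin{remark}
	The mean value formula in Lemma \ref{Lemma 3.4} is the residue theorem for the $1$-form $dw / w$, which has no zeros. This is why the discs with fixed $\lambda$ form a family of exactly half the dimension of $\mathbb{C}^{2n} \times \mathbb{C}^{2N}$. On a curve of genus $g$, a $1$-form with two simple poles has $2g$ zeros, and the dimension count in Proposition \ref{Proposition 4.2} is no longer available.
\end{remark}

\section{Stein complexifications}
We treat manifolds of small dimension in Subsection \ref{Subsection 5.1} and prove Theorem \ref{Theorem 1.2} in Subsection \ref{Subsection 5.2}.

\subsection{Rationally connected manifolds of dimension at most three}
\label{Subsection 5.1}
\quad\par
The following is Campana-Peternell's classification \cite{CamPet1991} with nefness of $T$ replaced by freeness of rational curves. We include a proof because the hypothesis is weaker.

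\begin{lemma}
	\label{Lemma 5.1}
	If $M$ is rationally connected, $n \leq 3$ and every rational curve in $M$ is free, then $M$ is rational homogeneous.
\end{lemma}
\begin{proof}
	Every rational curve $C$ in $M$ satisfies $-K_M \cdot C \geq 2$, as it is free. The case $n = 1$ is trivial. If $n = 2$, then $M$ is a rational surface with no smooth rational curve of negative self-intersection, so it is $\mathbb{P}^2$ or $\mathbb{P}^1 \times \mathbb{P}^1$. Let $n = 3$.\par
	Suppose first that $-K_M \cdot C = 2$ for some rational curve $C$. Its deformations cannot break and are all free. They are thus parametrized by a smooth projective surface $S$, and the evaluation map from the universal $\mathbb{P}^1$-bundle to $M$ is smooth, hence \'etale (Sections II.2 and II.3 in \cite{Kol1996}). Since $M$ is simply connected, it is itself a $\mathbb{P}^1$-bundle over $S$. The surface $S$ is rational, so $M = \mathbb{P}(V)$ for a vector bundle $V$ of rank $2$. Rational curves in $S$ lift to $M$ and are therefore free. Hence $S$ is $\mathbb{P}^2$ or $\mathbb{P}^1 \times \mathbb{P}^1$.\par
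	The preimage of a line $\ell \subset S$ is a Hirzebruch surface $\mathbb{F}_r$, whose minimal section has anticanonical degree $-K_S \cdot \ell - r$ in $M$. This number is at least $2$. If $S = \mathbb{P}^1 \times \mathbb{P}^1$, then $r = 0$ for all lines of both rulings, so $M = S \times \mathbb{P}^1$. If $S = \mathbb{P}^2$, then $r \leq 1$, and $r$ is independent of $\ell$ by parity. By Van de Ven's classification of uniform bundles \cite{Van1972}, $M$ is $\mathbb{P}^2 \times \mathbb{P}^1$, the flag manifold $\mathbb{P}(T_{\mathbb{P}^2})$, or the blow-up of $\mathbb{P}^3$ at a point. The last one contains non-free lines in its exceptional divisor.\par
	Now suppose $-K_M \cdot C \geq 3$ for all rational curves $C$. An elementary Mori contraction of $M$ contracts a free curve, so it is of fibre type. By Mori's classification (see \cite{IskPro1999}), either $M$ is a $\mathbb{P}^2$-bundle over $\mathbb{P}^1$, or $M$ is Fano of Picard number one. In the first case a minimal section has anticanonical degree at most $2$, which is excluded. Fano threefolds of Picard number one and index $1$ or $2$ contain rational curves of anticanonical degree at most $2$ \cite{IskPro1999}. So the index is at least $3$, and $M$ is a quadric or $\mathbb{P}^3$.
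\end{proof}

\subsection{Proof of Theorem \ref{Theorem 1.2}}
\label{Subsection 5.2}
\quad\par
Besides Proposition \ref{Proposition 4.3} and Lemma \ref{Lemma 5.1}, we use two known results:
\begin{itemize}
	\item a smooth rationally connected complete intersection in a projective space, all of whose rational curves are free, is homogeneous \cite{Pan2013};
	\item if $M$ is rational homogeneous, then $X_\omega$ is affine for every K\"ahler form $\omega$ \cite{GreWon2020, HorPet2024}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{Theorem 1.2}]
	Let $\rho$ be a plurisubharmonic exhaustion function on a twisted cotangent bundle $X$ over $M$. Suppose that $M$ contains a non-free rational curve, and let $G$ be as in Proposition \ref{Proposition 4.3}. The image under $G$ of $\{ |z| = \tfrac{1}{2}, \ |t| \leq \tfrac{\varepsilon}{2} \}$ is a compact set $K \subset X$. For $0 < |t| \leq \tfrac{\varepsilon}{2}$, the maximum principle on the disc $G(\cdot, t)$ gives
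	\begin{equation*}
		\rho(G(0, t)) \leq \max_K \rho.
	\end{equation*}
	So $G(0, t)$ stays in a compact set, a contradiction. Hence every rational curve in $M$ is free.\par
	(1) A Mori contraction contracts a rational curve. This curve is free, so its deformations cover a dense subset of $M$. They are all contracted, and the contraction is not birational.\par
	(2) We must show that $\mathcal{O}_{\mathbb{P}(T)}(1)$ is nef. It has non-negative degree on every curve whose image in $M$ is a point or a rational curve. If $\mathbb{P}(T)$ is log Fano, its cone of curves is spanned by rational curves, by the cone theorem \cite{KolMor1998}, and we are done. If $\mathbb{C}^*$ acts on $M$, it acts on $\mathbb{P}(T)$. Taking a limit under this action in the Chow variety, we see that every curve in $\mathbb{P}(T)$ is numerically equivalent to an effective sum of invariant curves. When the fixed points in $M$ are finite in number, an invariant irreducible curve maps to a point or to the closure of an orbit, which is rational. For a toric or spherical manifold, a general one-parameter subgroup of a maximal torus has finitely many fixed points.\par
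	(3) This follows from \cite{Pan2013} and Lemma \ref{Lemma 5.1}, as Fano manifolds are rationally connected.\par
	Finally, let $M$ be a Fano complete intersection, or rationally connected of dimension at most $3$. Each side of (\ref{Equation 1.1}) implies that all rational curves in $M$ are free, hence that $M$ is rational homogeneous. In that case both sides hold.
\end{proof}

\end{document}
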